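\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\DeclareMathOperator{\clos}{clos}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Singular critical case. A short proof]
{Orthogonal polynomials in the singular critical case. A short proof of the asymptotic formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of Yafaev's theorems on Jacobi matrices with coefficients $a_n\sim n^\sigma$, $|b_n|\sim 2n^\sigma$, $\sigma>3/2$. These theorems describe the Jost solutions, the orthogonal polynomials $P_n(z)$ as $n\to\infty$, and the spectra of the Jacobi operators. The asymptotic formulas follow from one inequality of Gronwall type for two Wronskians. The Jost solution is the vector representing a linear functional on the two-dimensional space of solutions, so that no integral equation has to be solved. The hypotheses and the remainder estimates are the original ones. The proof also shows that the Jost solutions are entire functions of $z$ of order less than one.
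\end{abstract}

\maketitle

\section{Introduction}

\subsection{Orthogonal polynomials and Jacobi operators}

Let $a_n>0$ and $b_n\in\mathbb R$ be given for $n\in\mathbb Z_+=\{0,1,\ldots\}$, and put $a_{-1}=1$. For $z\in\mathbb C$, we consider the Jacobi equation
\begin{equation}
(LF)_n:=a_{n-1}F_{n-1}+(b_n-z)F_n+a_nF_{n+1}=0,\quad n\in\mathbb Z_+ .
\label{eq:J}
\end{equation}
Its solutions $F=\{F_n\}_{n\geq-1}$ form a two-dimensional space. The solution $P(z)$ with $P_{-1}=0$, $P_0=1$ is the sequence of orthogonal polynomials.

The minimal Jacobi operator $J_0$ acts on finitely supported vectors of $\ell^2(\mathbb Z_+)$ by the rule
\[
(J_0u)_n=a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1},\quad u_{-1}=0 .
\]
It is symmetric, and $J_0^*$ acts by this rule on the maximal domain (see \cite{AKH}). Hence $\ker(J_0^*-z)$ is spanned by $P(z)$ if $P(z)\in\ell^2(\mathbb Z_+)$, and it is trivial otherwise.

\subsection{Asymptotic behavior of orthogonal polynomials}

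Suppose that $a_n\to\infty$ and $b_n/(2\sqrt{a_{n-1}a_n})\to\gamma$. The case $|\gamma|=1$ is called critical: the limit of the transfer matrices is then a Jordan block. For coefficients with full expansions in integer powers of $n$, it belongs to the Birkhoff--Adams theory; see R.~Wong and H.~Li \cite{WL}. For coefficients with power asymptotics, the occurrence of the limit circle case was studied by R.~Pruckner \cite{Pr}.

D.~R.~Yafaev \cite{Y} found the asymptotics of $P_n(z)$ in the critical case for all complex $z$ when $a_n\sim n^\sigma$, $\sigma>3/2$. He called this case singular because the phases do not depend on $z$; for slower growth, see \cite{Y2}. In \cite{Y}, the Jost solution is obtained by iterating a Volterra equation, whose kernel is estimated by summation by parts. A further estimate is required for the differences of the solution of this equation. The growing solution of \eqref{eq:J} is then found by reduction of order, and its asymptotics takes two more summations by parts.

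Another method is to transform \eqref{eq:J} into a system to which a discrete Levinson theorem \cite{BL} applies. J.~Janas, S.~Naboko and E.~Sheronova \cite{JNS}, among others, built such a transformation from an Ansatz for the solutions. G.~\'Swiderski and B.~Trojan \cite{ST} used a real change of variables, uniform diagonalization and a uniform Levinson theorem. Their class of coefficients is much wider than that of \cite{Y}; their oscillatory asymptotics \cite[Theorem~C]{ST} is stated for real $z$ with the remainder $o(1)$. For discrete Schr\"odinger equations, E.~M.~Harrell and M.~L.~Wong \cite{HW} used variation of constants and obtained the decaying solution from the contraction principle.

Our purpose is to prove the main theorems of \cite{Y} without successive approximations, summation by parts or any form of Levinson's theorem.

\section{Main results}

\subsection{Critical case}

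We assume that
\begin{equation}
a_n=n^\sigma\big(1+\alpha n^{-1}+O(n^{-2})\big),\quad
b_n=2\gamma n^\sigma\big(1+\beta n^{-1}+O(n^{-2})\big),
\label{eq:ab}
\end{equation}
where $\alpha,\beta\in\mathbb R$ and
\begin{equation}
\gamma=\pm1,\quad \sigma>3/2,\quad \tau:=2\beta-2\alpha+\sigma\neq0 .
\label{eq:par}
\end{equation}
Let $\omega=\sqrt\tau$ if $\tau>0$, and $\omega=i\sqrt{|\tau|}$ if $\tau<0$. We also put
\[
\nu=-\gamma,\quad s=1/4-\sigma/2,\quad \varrho=\min\{\sigma-3/2,\,1/2\}.
\]
The next three statements are Theorems~2.1, 2.2 and 2.3 of \cite{Y}; the differences in wording are explained in Remark~\ref{R}.

\begin{theorem}\label{T1}
Under assumptions \eqref{eq:ab}, \eqref{eq:par}, for every $z\in\mathbb C$ there is a solution $f(z)$ of \eqref{eq:J}, the Jost solution, such that
\begin{equation}
f_n(z)=\nu^nn^se^{-2\omega\sqrt n}\big(1+O(n^{-\varrho})\big),\quad n\to\infty,
\label{eq:f}
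\end{equation}
uniformly on compact subsets of $\mathbb C$. Each $f_n(z)$ is an entire function, and
\begin{equation}
|f_n(z)|\leq C_n\exp\big(C|z|^{1/(1+\varrho)}\big),\quad z\in\mathbb C .
\label{eq:ord}
\end{equation}
In particular, $f_n(z)$ has minimal exponential type.
\end{theorem}

\begin{theorem}\label{T2}
Under assumptions \eqref{eq:ab}, \eqref{eq:par}, there is an entire function $\kappa(z)$ such that the following relations hold as $n\to\infty$, uniformly on compact subsets of $\mathbb C$.

$1^0$ If $\tau<0$, then
\begin{equation}
P_n(z)=\nu^nn^s\Big(\overline{\kappa(\bar z)}\,e^{-2i\sqrt{|\tau|n}}+\kappa(z)e^{2i\sqrt{|\tau|n}}+O(n^{-\varrho})\Big).
\label{eq:P-}
\end{equation}

$2^0$ If $\tau>0$, then
\begin{equation}
P_n(z)=\kappa(z)\nu^nn^se^{2\sqrt{\tau n}}\big(1+O(n^{-\varrho})\big)+O\big(n^se^{-2\sqrt{\tau n}}\big).
\label{eq:P+}
\end{equation}
The last term may be omitted on compact sets where $\kappa(z)\neq0$. If $\kappa(z)=0$, then $P_n(z)=f_n(z)/f_0(z)$.
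\end{theorem}

\begin{theorem}\label{T3}
Let \eqref{eq:ab} and \eqref{eq:par} hold.

$1^0$ For $\tau<0$, the deficiency indices of $J_0$ are $(1,1)$, and every self-adjoint extension of $J_0$ has discrete spectrum.

$2^0$ For $\tau>0$, the operator $J=\clos J_0$ is self-adjoint, its spectrum is discrete, and $\gamma J$ is bounded from below.
\end{theorem}

\begin{remark}\label{R}
Estimate \eqref{eq:ord} strengthens the assertion on the type made in \cite{Y}. Formula \eqref{eq:P+} appears in \cite[Theorem~2.2]{Y} without its last term. This term is necessary at the zeros of $\kappa$, because two consecutive values $P_n(z)$ cannot vanish. These zeros are the eigenvalues of $J$, and they are treated separately in \cite[Sect.~5.2]{Y}. Finally, the lower bound for $J$ stated in \cite{Y} refers to the normalization $\gamma=1$; for $\gamma=-1$ we have $b_n\to-\infty$.
\end{remark}

\subsection{Scheme of the approach}

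The proof has three steps.

A. We take the Ansatz $Q^-$ of \cite{Y} together with the sequence $Q^+$ obtained from it by changing the sign of $\omega$. An arbitrary solution $F$ is described by its Wronskians with $Q^-$ and $Q^+$. We estimate these Wronskians by induction, in the direction of increasing $n$.

B. The Wronskian of $Q^-$ and $F$ has a limit which is linear in $F$. This limit is therefore the Wronskian of a fixed solution $f$ with $F$. This is our definition of the Jost solution. The estimate of step~A, applied to a solution vanishing at a point $k$, gives the asymptotics of $f_k$.

C. The same estimate gives the asymptotics of all other solutions, in particular of $P(z)$.

Step~A is the classical variation of constants, in a form close to \cite{JNS} and \cite[Sect.~2]{HW}, followed by the discrete Gronwall argument. The idea of step~B comes from the theory of bounded Jacobi matrices. There J.~S.~Geronimo and K.~M.~Case \cite{GC} obtained the Jost function as the limit of a forward recurrence, and the entries of the Jost solution are known to be, up to normalization, the Jost functions of the matrices with the first rows and columns removed (see \cite{KS}). A related result is the equivalence of the Szeg\H o and Jost asymptotics proved by D.~Damanik and B.~Simon \cite{DS}. Our contribution is to combine these ideas so that one estimate serves for the decaying, growing and oscillating solutions and for their dependence on $z$.

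Steps A and B are carried out in Sect.~3. Theorem~\ref{T1} is proved in Sect.~4, and Theorems~\ref{T2} and \ref{T3} are proved in Sect.~5.

\section{Difference equations and Wronskians}

In this section $z$ is fixed, and conditions \eqref{eq:ab}, \eqref{eq:par} are not used.

\subsection{Preliminaries}

For two sequences $u,v$, we put
\[
W_n[u,v]=a_n(u_nv_{n+1}-u_{n+1}v_n).
\]
The definition of $L$ gives the Lagrange identity
\begin{equation}
W_n[u,v]-W_{n-1}[u,v]=u_n(Lv)_n-v_n(Lu)_n .
\label{eq:Lag}
\end{equation}
For solutions of \eqref{eq:J}, the Wronskian is thus independent of $n$, and we write it as $W[u,v]$. It is a non-degenerate bilinear form on the space of solutions.

Let $F^{(k)}$ be the solution with $F^{(k)}_k=0$ and $F^{(k)}_{k+1}=a_k^{-1}$. Its entries are polynomials in $z$, and for every sequence $u$
\begin{equation}
W_k[u,F^{(k)}]=u_k .
\label{eq:ev}
\end{equation}

\subsection{Basic estimate}

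Let $Q_n^+$ and $Q_n^-$, $n\geq n_0$, be non-zero numbers. Set
\[
w_n=W_n[Q^-,Q^+],\quad \mu_n=|Q_n^-/Q_n^+| .
\]
We suppose that $w_n\neq0$, that $\mu_n$ is non-increasing and that
\begin{equation}
|Q_n^+(LQ^-)_n|+|Q_n^-(LQ^+)_n|\leq h_n|w_{n-1}|,\quad n>n_0,
\label{eq:h}
\end{equation}
with a summable sequence $h_n$. Put
\[
H_k=\sum_{n>k}h_n,\quad \Pi=\prod_{n>n_0}(1+h_n).
\]

With a solution $F$ of \eqref{eq:J}, we associate the numbers
\[
A_n=W_n[Q^-,F],\quad B_n=W_n[F,Q^+],\quad M_n=|A_n|+\mu_n|B_n| .
\]
By Cramer's rule,
\begin{equation}
w_nF_m=A_nQ_m^++B_nQ_m^-\quad\text{for}\quad m=n,\ n+1 .
\label{eq:Cr}
\end{equation}

\begin{lemma}\label{L1}
For every solution $F$ and all $n\geq k\geq n_0$, we have
\begin{equation}
M_n\leq\Pi M_k\quad\text{and}\quad |A_n-A_k|+\mu_n|B_n-B_k|\leq\Pi H_kM_k .
\label{eq:main}
\end{equation}
In particular, $A_n$ has a finite limit as $n\to\infty$.
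\end{lemma}

\begin{proof}
Let $m>n_0$. Identity \eqref{eq:Lag} shows that
\[
A_m-A_{m-1}=-F_m(LQ^-)_m,\quad B_m-B_{m-1}=F_m(LQ^+)_m .
\]
Since $\mu_m\leq\mu_{m-1}$, it follows from \eqref{eq:Cr} that $|w_{m-1}F_m|\leq|Q_m^+|M_{m-1}$. Therefore \eqref{eq:h} yields
\begin{equation}
|A_m-A_{m-1}|+\mu_m|B_m-B_{m-1}|\leq h_mM_{m-1}.
\label{eq:step}
\end{equation}
Hence $M_m\leq(1+h_m)M_{m-1}$, which gives the first inequality \eqref{eq:main}. To get the second one, we sum \eqref{eq:step} over $k<m\leq n$ and use that $\mu_n\leq\mu_m$ and $M_{m-1}\leq\Pi M_k$. Finally, $A_n$ is a Cauchy sequence because $M_k$ is bounded and $H_k\to0$.
\end{proof}

\subsection{Duality}

The solution asymptotic to $Q^-$ requires no new estimate.

\begin{theorem}\label{D}
Equation \eqref{eq:J} has a unique solution $f$ such that
\begin{equation}
W[f,F]=\lim_{n\to\infty}W_n[Q^-,F]
\label{eq:def}
\end{equation}
for all solutions $F$. It satisfies
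\begin{equation}
|f_k-Q_k^-|\leq2\Pi H_k|Q_k^-|,\quad k\geq n_0 .
\label{eq:fk}
\end{equation}
\end{theorem}

\begin{proof}
The right-hand side of \eqref{eq:def} is a linear functional of $F$. Since the form $W$ is non-degenerate, $f$ exists and is unique. Now take $F=F^{(k)}$. By \eqref{eq:ev}, for this solution
\begin{equation}
A_k=Q_k^-,\quad B_k=-Q_k^+,\quad M_k=2|Q_k^-|,\quad \lim_{n\to\infty}A_n=W[f,F^{(k)}]=f_k .
\label{eq:val}
\end{equation}
Letting $n\to\infty$ in the second inequality \eqref{eq:main}, we obtain \eqref{eq:fk}.
\end{proof}

\section{Jost solutions}

From now on, \eqref{eq:ab} and \eqref{eq:par} are assumed. The constants $C$, $C_0$ depend neither on $n$ nor on $z$.

\subsection{Ansatz}

We apply the results of Sect.~3 to the sequences
\[
Q_n^\pm=\nu^nn^se^{\pm2\omega\sqrt n},\quad n\geq1 .
\]
Then $\mu_n=e^{-4\sqrt n\,\Re\omega}$ is non-increasing. Since $\sigma+2s=1/2$, we have
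\begin{equation}
w_n=2\nu a_nn^s(n+1)^s\sinh\big(2\omega(\sqrt{n+1}-\sqrt n)\big)=2\nu\omega+O(n^{-1}).
\label{eq:w}
\end{equation}
We fix $n_0\geq1$ so that $|w_n|\geq|\omega|$ for $n\geq n_0$. This choice does not involve $z$.

\begin{lemma}\label{L2}
Condition \eqref{eq:h} holds with $h_n=C_0(1+|z|)n^{-1-\varrho}$.
\end{lemma}

\begin{proof}
Put $c_n=\sqrt{a_{n-1}a_n}$. It follows from \eqref{eq:ab} that
\begin{equation}
\frac{a_n}{c_n}=\frac{c_n}{a_{n-1}}=e^{\sigma/(2n)+O(n^{-2})},\quad
\frac{b_n}{\nu c_n}=-2-\frac\tau n+O(n^{-2}).
\label{eq:c}
\end{equation}
Let $x_n=\omega n^{-1/2}+\frac14n^{-1}$ and $y_n=\frac14\omega n^{-3/2}$. The expansion
\[
2(\sqrt{n\pm1}-\sqrt n)=\pm n^{-1/2}-\tfrac14n^{-3/2}+O(n^{-5/2})
\]
and the equality $s+\sigma/2=1/4$ show that
\[
\frac{a_nQ_{n+1}^+}{\nu c_nQ_n^+}=e^{x_n-y_n+O(n^{-2})},\quad
\frac{a_{n-1}Q_{n-1}^+}{\nu c_nQ_n^+}=e^{-x_n-y_n+O(n^{-2})}.
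\]
Since $x_n^2=\tau/n+2y_n+O(n^{-2})$, the sum of these two expressions is
\[
(1-y_n)(2+x_n^2)+O(n^{-2})=2+\tau/n+O(n^{-2}).
\]
Adding the second relation \eqref{eq:c}, we see that
\[
|(LQ^+)_n|\leq(Cn^{\sigma-2}+|z|)\,|Q_n^+| .
\]
The only property of $\omega$ used here is $\omega^2=\tau$, so that the same bound is true for $Q^-$. As $|Q_n^+Q_n^-|=n^{1/2-\sigma}$, the left-hand side of \eqref{eq:h} does not exceed $2Cn^{-3/2}+2|z|n^{1/2-\sigma}$. It remains to recall that $1+\varrho=\min\{3/2,\sigma-1/2\}$ and $|w_{n-1}|\geq|\omega|$.
\end{proof}

For these $h_n$, we have
\begin{equation}
H_k\leq C(1+|z|)k^{-\varrho}
\label{eq:H}
\end{equation}
and, by a change of scale in the integral,
\begin{equation}
\log\Pi\leq\int_0^\infty\log\big(1+C_0(1+|z|)t^{-1-\varrho}\big)\,dt=C(1+|z|)^{1/(1+\varrho)}.
\label{eq:Pi}
\end{equation}

\subsection{Jost solutions}

Let $f(z)$ be the solution defined by \eqref{eq:def}.

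\begin{proof}[Proof of Theorem~\ref{T1}]
In view of \eqref{eq:H} and \eqref{eq:Pi}, inequality \eqref{eq:fk} gives \eqref{eq:f} uniformly on compact sets.

Fix $k\geq n_0$, and let $F=F^{(k)}$. Then all $A_n$ are polynomials in $z$. According to \eqref{eq:main} and \eqref{eq:val}, for $n\geq k$ they satisfy
\[
|A_n|\leq M_n\leq2\Pi|Q_k^-|,\quad |f_k-A_n|\leq\Pi H_nM_n .
\]
Thus $A_n\to f_k$ locally uniformly in $z$. Hence $f_k(z)$ is entire and $|f_k(z)|\leq2\Pi|Q_k^-|$, so that \eqref{eq:ord} follows from \eqref{eq:Pi}. For $k<n_0$, equation \eqref{eq:J} expresses $f_k$ as a linear combination of $f_{n_0}$ and $f_{n_0+1}$ with polynomial coefficients, and so both conclusions remain true.
\end{proof}

\section{Orthogonal polynomials}

Let $z$ run over a compact set $K\subset\mathbb C$; all remainders below are uniform on $K$. Let $F$ be either $P(z)$ or $F^{(j)}$ with a fixed $j$. Its entries are polynomials in $z$, so that $M_{n_0}$ is bounded on $K$. By \eqref{eq:main}, \eqref{eq:def}, \eqref{eq:H} and \eqref{eq:Pi}, we have $M_n=O(1)$ and $A_n=W[f,F]+O(n^{-\varrho})$. Therefore \eqref{eq:Cr} and \eqref{eq:w} give
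\begin{equation}
F_n=\frac\nu{2\omega}\big(W[f,F]\,Q_n^++B_nQ_n^-\big)+O\big(n^{-\varrho}|Q_n^+|\big).
\label{eq:F}
\end{equation}
We prove Theorem~\ref{T2} with the entire function
\[
\kappa(z)=\frac\nu{2\omega}W[f(z),P(z)]=\frac\nu{2\omega}f_{-1}(z).
\]

\subsection{Subcritical case}

Let $\tau<0$ and $F=P(z)$. Now $Q^+=\overline{Q^-}$ and $P_n(z)=\overline{P_n(\bar z)}$, whence
\[
B_n(z)=-\overline{A_n(\bar z)}=-\overline{f_{-1}(\bar z)}+O(n^{-\varrho}).
\]
Since $\bar\omega=-\omega$ and $|Q_n^\pm|=n^s$, formula \eqref{eq:F} turns into \eqref{eq:P-}.

\subsection{Supercritical case}

Let $\tau>0$. We use \eqref{eq:main} with $k=\lfloor n/2\rfloor$. Then $\mu_n/\mu_k\leq e^{-\omega\sqrt n}$, and hence
\[
\mu_n|B_n|\leq\big(\mu_n/\mu_k+\Pi H_k\big)M_k=O(n^{-\varrho}).
\]
So the term $B_nQ_n^-$ in \eqref{eq:F} is absorbed by the remainder:
\begin{equation}
F_n=\frac\nu{2\omega}Q_n^+\big(W[f,F]+O(n^{-\varrho})\big).
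\label{eq:F+}
\end{equation}
If $\kappa$ has no zeros in $K$, then for $F=P(z)$ this is \eqref{eq:P+} without its last term.

For an arbitrary $K$, we use \eqref{eq:f} to fix $j$ such that $f_j(z)\neq0$ on $K$. The solution $g=F^{(j)}/f_j$ satisfies $g_j=0$ and, by \eqref{eq:ev}, $W[f,g]=1$. Consequently,
\[
P_n=W[f,P]\,g_n+(P_j/f_j)f_n .
\]
Here $g_n=\frac\nu{2\omega}Q_n^+(1+O(n^{-\varrho}))$ by \eqref{eq:F+}, and $f_n=O(|Q_n^-|)$ by \eqref{eq:f}. This gives \eqref{eq:P+}. If $\kappa(z)=0$, then $P$ is a multiple of $f$, and the factor is determined by $P_0=1$. Theorem~\ref{T2} is proved.

\subsection{Operators with discrete spectrum}

The passage to spectral statements is standard, and we include it for completeness. The argument for $\tau<0$ is the classical one for the limit circle case. The quadratic form is estimated as in \cite[Sect.~5.3]{Y}.

\begin{proof}[Proof of Theorem~\ref{T3}]
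$1^0$ Let $\tau<0$. By \eqref{eq:Cr}, \eqref{eq:main} and \eqref{eq:w}, every solution of \eqref{eq:J} is $O(n^s)$. It belongs to $\ell^2(\mathbb Z_+)$ because $2s<-1$. Thus the deficiency indices are $(1,1)$.

Take solutions $u,v$ for $z=i$ with $W[u,v]=1$. Then $F_n^{(k)}=u_kv_n-v_ku_n$, so that the formula $(Vx)_n=\sum_{0\leq k<n}F_n^{(k)}x_k$ defines a Hilbert--Schmidt operator. The initial conditions for $F^{(k)}$ show that $(J_0^*-i)Vx=x$. If $J$ is a self-adjoint extension of $J_0$, then the range of $(J-i)^{-1}-V$ lies in the one-dimensional space $\ker(J_0^*-i)$. Hence the resolvent of $J$ is compact.

$2^0$ Let $\tau>0$. By \eqref{eq:P+}, $P(z)\in\ell^2(\mathbb Z_+)$ if and only if $\kappa(z)=0$. In this case $P_n(z)$ decays faster than any power of $n$, and \eqref{eq:Lag} gives
\[
(z-\bar z)\sum_{m=0}^n|P_m(z)|^2=W_n\big[\,\overline{P(z)},P(z)\big]\to0 .
\]
Thus $z$ is real. Therefore $\ker(J_0^*\pm i)=\{0\}$, and $J=\clos J_0$ is self-adjoint.

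For finitely supported $u$, the inequality $2|u_nu_{n+1}|\leq|u_n|^2+|u_{n+1}|^2$ implies that $\gamma(J_0u,u)\geq\sum_nd_n|u_n|^2$, where
\[
d_n=\gamma b_n-a_{n-1}-a_n=\tau n^{\sigma-1}+O(n^{\sigma-2})\to+\infty .
\]
Choose $c$ with $d_n+c\geq0$ for all $n$. By Fatou's lemma,
\[
\sum_{n=0}^\infty(d_n+c)|u_n|^2\leq\gamma(Ju,u)+c\|u\|^2
\]
for all $u$ in the domain of $J$. Hence $\gamma J\geq-c$. Moreover, the vectors with $\|u\|+\|Ju\|\leq1$ have uniformly small tails and so form a precompact set in $\ell^2(\mathbb Z_+)$. This means that the resolvent of $J$ is compact.
\end{proof}

\end{document}
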